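\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sep}{\mathfrak{S}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Derivations and isomorphisms of semisimple Fr\'echet algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Fr\'echet algebras $B$ which are semisimple in the sense of Jacobson and need not be commutative. We prove that such an algebra has only one Fr\'echet algebra topology and that all its derivations are continuous. This was known for Banach algebras (Johnson; Johnson and Sinclair) and for commutative Fr\'echet algebras (Carpenter). Both results come from a theorem on maps which are merely additive. A ring epimorphism from a Fr\'echet algebra onto $B$, or an additive derivation of $B$, is continuous away from a direct summand of $B$ which is a countable product of full matrix algebras. On such a product, discontinuous maps of both kinds do exist.
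\end{abstract}

\section{Introduction}

Two classical theorems tie the topology of a semisimple Banach algebra to its algebraic structure. All complete algebra norms on it are equivalent (B.E. Johnson, \cite{Jo}), and all its derivations are continuous (Johnson and A.M. Sinclair, \cite{JS}). In 1971, R.L. Carpenter proved both statements for commutative semisimple Fr\'echet algebras (\cite{Ca1}, \cite{Ca2}). A complete metrizable topology is not enough in general: the semisimple algebra $L_0[0,1]$ of measurable functions has derivations which are discontinuous for convergence in measure (\cite{BCS}).

Let $B$ now be a semisimple Fr\'echet algebra which is not assumed to be commutative. Carpenter's theorems leave two questions, which to our knowledge have remained open.
\begin{enumerate}
\item[(i).] Does $B$ have a unique topology as a Fr\'echet algebra?
\item[(ii).] Is every derivation on $B$ continuous?
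\end{enumerate}
For the first question see \cite{Fr} and \cite{Ho}, and for the general background see \cite{Da}. The positive answers known to us need an extra hypothesis. For (i) it suffices that the quasi-invertible elements form an open set in both topologies; see M. Fragoulopoulou \cite{Fr}, who follows the spectral method of B. Aupetit \cite{Au} and T.J. Ransford \cite{Ra}. For (ii) it suffices that $B$ is a projective limit of $C^*$-algebras (\cite{Be}). There are several obstacles to adapting the Banach algebra proofs. A maximal modular left ideal of $B$ need not be closed. If $B$ is written as a projective limit of Banach algebras $B_n$, an irreducible representation of $B_n$ need not remain irreducible on $B$. Finally, the spectral radius on $B$ may be infinite.

We answer both questions affirmatively (Theorems \ref{Unique} and \ref{Der}). Without any semisimplicity, we show that the separating ideal of an isomorphism between Fr\'echet algebras lies in the Jacobson radical (Theorem \ref{Radical}). The main result, Theorem \ref{Main}, concerns additive maps. It implies that a ring epimorphism onto $B$, or an additive derivation of $B$, can be discontinuous only on a direct summand of the form $\prod_\alpha M_{k_\alpha}(\C)$ (Theorem \ref{Additive}). For Banach algebras this summand is finite dimensional, as was shown by I. Kaplansky \cite{Ka} for ring isomorphisms and in \cite{JS} for additive derivations.

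The proof uses a series argument of the kind found in the work of A.F. Ber, B. de Pagter and F.A. Sukochev \cite{BPS} on algebras of measurable functions with values in $\mathcal{L}(X)$. They attach small scalar functions with large derivatives to infinitely many orthogonal rank one projections and add up the terms. The derivative of the sum would have to be infinite, so such functions cannot exist when $X$ is infinite dimensional (\cite{BPS}, Lemma 5.7). Continuity then follows from the closed graph theorem, after compression by rank one projections (\cite{BPS}, Proposition 5.11). Our proof has two similar steps and meets the same division between finite and infinite dimensional fibres. However, a Fr\'echet algebra may have no idempotents at all. In our first step the role of the projections is played by boundary points of the spectrum of \emph{one} element of the separating ideal in \emph{one} algebra $B_n$. The conclusion is that all these spectra are finite. This in turn produces the idempotents for the second step, and they lie in $B$ itself. No irreducible representation is used, and nothing has to be known about the radicals of the algebras $B_n$.

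The series argument has a longer history. It goes back to \cite{Jo} and \cite{JS}, and Lemma \ref{Series} below is a version of the stability lemma of N.P. Jewell and Sinclair \cite{JeS}, which M.P. Thomas \cite{Th} extended to Fr\'echet spaces. For Banach algebras it is well known that this lemma makes the separating ideal finite dimensional modulo its radical (see \cite{Da}, Section 5.2). The passage from finite spectra to finite dimensional algebras by way of idempotents is modelled on \cite{Ka}.

One case is not treated here, namely that of a non-injective epimorphism onto a matrix algebra. It contains E.A. Michael's problem on the continuity of characters (\cite{Mi}; see the survey \cite{Es}). A solution of that problem is announced in \cite{Pa}; nothing below depends on it.

Section \ref{SectNot} fixes the notation. In Section \ref{SectFin} we describe the closed ideals whose elements have finite spectrum in every $B_n$. In Section \ref{SectInt} we show that separating ideals are of this kind and prove the main theorem. Section \ref{SectAppl} contains the applications to isomorphisms and derivations.

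\section{Notation and terminology}\label{SectNot}

Algebras are associative and complex, and need not have an identity. An \emph{$F$-space} is a topological vector space whose topology is given by a complete translation invariant metric. An \emph{$F$-algebra} is an algebra which is an $F$-space with separately continuous multiplication. A \emph{Fr\'echet algebra} is an $F$-algebra whose topology is given by submultiplicative seminorms $p_1\le p_2\le\cdots$. Throughout, $B$ is a Fr\'echet algebra with such a sequence of seminorms.

Let $B^{\#}=B\oplus\C 1$, the identity being adjoined in all cases, and put $p_n(b+\lambda)=p_n(b)+|\lambda|$. The completion of $B^{\#}/\ker p_n$ is a unital Banach algebra $B_n$, with canonical map $\pi_n:B^{\#}\to B_n$. There are contractive unital homomorphisms $B_{n+1}\to B_n$ sending $\pi_{n+1}(x)$ to $\pi_n(x)$. Every sequence $(x_n)$, $x_n\in B_n$, which is compatible with these maps equals $(\pi_n(x))$ for exactly one $x\in B^{\#}$ (\cite{Mi}, Section 5). In particular, $x$ is invertible if and only if every $\pi_n(x)$ is. For $b\in B$, write $\sigma(b)$ for the spectrum of $b$ in $B^{\#}$ and $\sigma_n(b)$ for that of $\pi_n(b)$ in $B_n$. Then
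\[
0\in\sigma_1(b)\subseteq\sigma_2(b)\subseteq\cdots,\qquad \sigma(b)=\bigcup_n\sigma_n(b).
\]
Moreover $\sigma(bx)=\sigma(xb)$ for $b\in B$ and $x\in B^{\#}$. The Jacobson radical is
\begin{equation}\label{rad}
\rad B=\{b\in B:\sigma(cb)=\{0\}\text{ for all }c\in B\},
\end{equation}
and its elements have spectrum $\{0\}$. The algebra $B$ is \emph{semisimple} if $\rad B=\{0\}$.

By an \emph{ideal} we mean an additive subgroup $I$ of $B$ with $BI\subseteq I$ and $IB\subseteq I$. Idempotents $e,f$ are \emph{orthogonal} if $ef=fe=0$, and we write $f\le e$ if $ef=fe=f$. A non-zero idempotent $e$ is \emph{primitive} if $0$ and $e$ are the only idempotents $f\le e$.

\begin{lemma}\label{Elementary}
Let $e\in B$ be an idempotent with $p_n(e)\ne0$, and let $y\in eBe$ satisfy $\sigma(y)=\{0\}$. Then:
\begin{enumerate}
\item[(i).] $e\notin By$;
\item[(ii).] $|\lambda|\le p_n(\lambda e+y)$ for all $\lambda\in\C$.
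\end{enumerate}
\end{lemma}

\begin{proof}
The spectral radius formula in $B_n$ gives $p_n(y^m)^{1/m}\to0$.

(i). If $e=dy$, then $e=d^my^m$ for all $m$, because $ey=y$. Hence $p_n(e)\le p_n(d)^mp_n(y^m)\to0$, which is false.

(ii). Put $x=\lambda e+y$, so that $(x-\lambda)e=y$. If $|\lambda|>p_n(x)$, then $\pi_n(x-\lambda)$ has an inverse $w$, and $w$ commutes with $\pi_n(y)$. Thus $\pi_n(e)=(w\pi_n(y))^m=w^m\pi_n(y^m)\to0$, which is again false.
\end{proof}

\section{Ideals with finite spectra}\label{SectFin}

\begin{definition}
A closed ideal $I$ of $B$ has \emph{finite spectra} if $\sigma_n(b)$ is a finite set for all $b\in I$ and all $n\in\N$.
\end{definition}

No bound on the number of points is assumed, and $\sigma(b)$ itself may be infinite. In this section $I$ is a closed ideal with finite spectra.

\begin{lemma}\label{Riesz}
If $b\in I$ and $0\ne\lambda\in\sigma(b)$, then there is a non-zero idempotent $f\in bBb\subseteq I$ with $\sigma(bf-\lambda f)=\{0\}$.
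\end{lemma}

\begin{proof}
For each $n$, let $h_n$ be a function which equals $1$ near $\lambda$ and $0$ near the finite set $\sigma_n(b)\setminus\{\lambda\}$. Let $g_n\in B_n$ be obtained by applying the holomorphic functional calculus of $\pi_n(b)$ to $\zeta^{-3}h_n(\zeta)$. The functional calculus commutes with continuous unital homomorphisms, and $h_{n+1}=h_n$ near $\sigma_n(b)$. So the sequence $(g_n)$ is compatible. It defines an element $g\in B^{\#}$ which commutes with $b$.

Put $f=b(bg)b\in bBb$. Then $\pi_n(f)=h_n(\pi_n(b))$, so $f$ is an idempotent. It is non-zero because $\lambda\in\sigma_n(b)$ for some $n$. The function $(\zeta-\lambda)h_n(\zeta)$ vanishes on $\sigma_n(b)$, and the spectral mapping theorem gives $\sigma_n(bf-\lambda f)=\{0\}$ for all $n$.
\end{proof}

\begin{lemma}\label{Orth}
Fix $n\in\N$. In a family of pairwise orthogonal idempotents in $I$, only finitely many members $e$ satisfy $p_n(e)\ne0$.
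\end{lemma}

\begin{proof}
Suppose that $e_1,e_2,\ldots\in I$ are pairwise orthogonal idempotents with $p_n(e_k)\ne0$ for all $k$. Choose distinct numbers $t_k>0$ with $t_kp_k(e_k)\le2^{-k}$. The series $b=\sum_kt_ke_k$ converges in $B$, and $b\in I$ since $t_ke_k=(t_ke_k)e_k\in I$. We have $be_k=t_ke_k$ and $\pi_n(e_k)\ne0$. Hence $t_k\in\sigma_n(b)$ for all $k$, which is impossible.
\end{proof}

A decreasing sequence of idempotents in $I$ need not be eventually constant. By Lemma \ref{Orth} it is eventually constant in each $B_n$, and this is enough to find primitive idempotents.

\begin{lemma}\label{Prim}
For every non-zero idempotent $e\in I$ there is a primitive idempotent $f\le e$.
\end{lemma}

\begin{proof}
Fix $m$ with $p_m(e)\ne0$. Let $\mathcal F$ be the set of all idempotents $g\le e$ with $p_m(g)\ne0$; note that $\mathcal F\subseteq I$. We choose $e=f_0\ge f_1\ge f_2\ge\cdots$ in $\mathcal F$ such that, for $n\ge1$,
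\begin{equation}\label{min}
g\in\mathcal F,\ g\le f_n\quad\Longrightarrow\quad p_n(f_n-g)=0.
\end{equation}
Suppose that $f_{n-1}$ has been chosen and that no suitable $f_n$ exists. Then we can find $f_{n-1}\ge g_1\ge g_2\ge\cdots$ in $\mathcal F$ with $p_n(g_k-g_{k+1})\ne0$ for all $k$. These differences are pairwise orthogonal idempotents in $I$, contrary to Lemma \ref{Orth}. So the choice is possible.

By (\ref{min}), $p_n(f_n-f_k)=0$ for $k\ge n$. Hence $(f_n)$ converges to an idempotent $f$ with $f\le f_n$ and $p_n(f_n-f)=0$ for all $n\ge1$. In particular $f\in\mathcal F$. Let $g\le f$ be an idempotent. At least one of $g$ and $f-g$ belongs to $\mathcal F$; call it $g'$. Then (\ref{min}) gives $p_n(f-g')=p_n(f_n-g')=0$ for all $n$, so $g'=f$. Thus $g=f$ or $g=0$.
\end{proof}

\begin{lemma}\label{Corner}
If $e\in I$ is a primitive idempotent, then every $x\in eBe$ has the form $x=\lambda e+y$ with $\lambda\in\C$ and $y\in eBe\cap\rad B$.
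\end{lemma}

\begin{proof}
Let $x\in eBe$, so that $x\in I$, and suppose that $0\ne\lambda\in\sigma(x)$. The idempotent given by Lemma \ref{Riesz} lies in $xBx\subseteq eBe$, and therefore it equals $e$. Thus
\begin{equation}\label{corner}
e\in xBx\qquad\text{and}\qquad\sigma(x-\lambda e)=\{0\}.
\end{equation}
It follows that every element of $eBe$ has the form $\lambda e+y$ with $y\in eBe$ and $\sigma(y)=\{0\}$. It remains to show that such a $y$ is in the radical.

Let $c\in B$ and put $x=ecy\in eBe$. Then $\sigma(cy)=\sigma(cye)=\sigma(x)$. If this set were not $\{0\}$, then (\ref{corner}) would give $e\in xBx\subseteq By$, contrary to Lemma \ref{Elementary} (i). By (\ref{rad}), $y\in\rad B$.
\end{proof}

\begin{proposition}\label{Structure}
Let $I$ be a closed ideal of $B$ with finite spectra.
\begin{enumerate}
\item[(i).] If $I\not\subseteq\rad B$, then $I$ contains a primitive idempotent.
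\item[(ii).] If $B$ is semisimple, then $I=zB$ for a central idempotent $z\in B$. Moreover, $z=\sum_\alpha z_\alpha$ for a countable (possibly finite or empty) family of orthogonal central idempotents such that each $z_\alpha B$ is a full matrix algebra. The map $b\mapsto(z_\alpha b)$ is a topological isomorphism of $I$ onto $\prod_\alpha z_\alpha B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). By (\ref{rad}), some element of $I$ has a non-zero point in its spectrum. Apply Lemmas \ref{Riesz} and \ref{Prim}.

(ii). Take a maximal family $(e_i)$ of pairwise orthogonal primitive idempotents in $I$. By Lemma \ref{Orth}, each $p_n$ vanishes on all but finitely many $e_i$. So the family is countable, and $z=\sum_ie_i$ converges to an idempotent in $I$.

Let $x\in I$ satisfy $zx=xz=0$. If $\sigma(x)\ne\{0\}$, then Lemmas \ref{Riesz} and \ref{Prim} give a primitive idempotent in $I$ which is orthogonal to $z$, and hence to every $e_i$. This contradicts maximality, so $\sigma(x)=\{0\}$. Consequently, for $b\in I$ and $c\in B$,
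\begin{align*}
\sigma\big(cb(1-z)\big)&=\sigma\big((1-z)cb(1-z)\big)=\{0\},\\
\sigma\big(c(1-z)b\big)&=\sigma\big((1-z)bc(1-z)\big)=\{0\}.
\end{align*}
Since $B$ is semisimple, $b(1-z)=(1-z)b=0$. Thus $z$ is an identity for $I$. For $c\in B$ we have $zc,cz\in I$ and so $zc=zcz=cz$. Hence $z$ is central and $I=zB$.

By Lemma \ref{Corner}, $e_iBe_i=\C e_i$ for each $i$. Suppose that $0\ne u\in e_iBe_j$. If $uBu=\{0\}$, then $(cu)^2=0$ for all $c\in B$, and $u$ would be in the radical. So there is $v\in e_jBe_i$ with $uvu\ne0$, and after scaling we have $uv=e_i$. Then $vu$ is a non-zero idempotent in $\C e_j$, so $vu=e_j$. It follows that
\[
e_iBe_j=(e_iBv)u=\C u,\qquad e_i=ue_jv,\qquad e_j=ve_iu.
\]
Therefore the condition $e_iBe_j\ne\{0\}$ defines an equivalence relation on the indices. Equivalent idempotents are annihilated by the same seminorms $p_n$, so each class $\alpha$ is finite by Lemma \ref{Orth}.

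Put $z_\alpha=\sum_{i\in\alpha}e_i$. Since $z_\alpha Bz_\beta=\{0\}$ for $\alpha\ne\beta$ and $z=\sum_\alpha z_\alpha$ is central, each $z_\alpha$ is central. Fix $j\in\alpha$. For $i\in\alpha$ choose $u_i\in e_iBe_j$ and $v_i\in e_jBe_i$ with $u_iv_i=e_i$ and $v_iu_i=e_j$. The elements $u_iv_k$, $i,k\in\alpha$, are matrix units which span $z_\alpha B$. Finally, each $p_n$ vanishes on all but finitely many of the algebras $z_\alpha B$. Hence $(b_\alpha)\mapsto\sum_\alpha b_\alpha$ is defined and continuous on $\prod_\alpha z_\alpha B$, and it is the inverse of $b\mapsto(z_\alpha b)$.
\end{proof}

\section{Intertwining maps}\label{SectInt}

In this section $X$ is an abelian topological group whose topology is given by a complete translation invariant metric $d$. We write $|x|=d(x,0)$. Any $F$-space is such a group.

\begin{definition}
An additive map $T:X\to B$ is \emph{intertwining} if for every $b\in B$ there are continuous additive maps $L_b,R_b:X\to X$ such that
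\[
x\mapsto T(L_bx)-bT(x)\qquad\text{and}\qquad x\mapsto T(R_bx)-T(x)b
\]
are continuous. The \emph{separating ideal} $\Sep(T)$ is the set of all $s\in B$ for which there is a sequence $x_j\to0$ in $X$ with $Tx_j\to s$.
\end{definition}

The set $\Sep(T)$ is an additive subgroup of $B$, and a diagonal argument shows that it is closed. If $x_j\to0$ and $Tx_j\to s$, then $T(L_bx_j)\to bs$ and $T(R_bx_j)\to sb$. So $\Sep(T)$ is a closed ideal.

There are two basic examples. A surjective ring homomorphism $\theta$ from an $F$-algebra onto $B$ is intertwining: take $L_bx=ax$ and $R_bx=xa$, where $\theta(a)=b$. An additive map $\delta:B\to B$ with $\delta(xy)=\delta(x)y+x\delta(y)$ is intertwining: take $L_bx=bx$ and $R_bx=xb$.

The next lemma is the series argument described in the introduction.

\begin{lemma}\label{Series}
Let $T:X\to B$ be intertwining and fix $n\in\N$. Let $(b_k)$ be a sequence in $B$ and put $c_k=b_k\cdots b_1$. Suppose that $q_1,q_2,\ldots$ are seminorms on $B$ such that $q_k\le p_n$ and $q_k$ vanishes on $Bc_{k+1}$. Then, for some $k$, the seminorm $q_k$ vanishes on $\Sep(T)c_k$.
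\end{lemma}

\begin{proof}
For $0\le j<k$ put $U_{j,k}=R_{b_{j+1}}\cdots R_{b_k}$, and let $U_{k,k}$ be the identity map. Thus $U_{0,j}U_{j,k}=U_{0,k}$. By induction on $k$, the additive maps
\[
K_k(x)=T(U_{0,k}x)-T(x)c_k,\qquad x\in X,\ k\ge1,
\]
are continuous.

Suppose that the assertion is false. We choose $x_1,x_2,\ldots\in X$ inductively so that
\begin{align}
|U_{j,k}x_k|&\le2^{-k},\qquad 0\le j\le k,\label{a}\\
p_n\big(K_j(U_{j,k}x_k)\big)&\le2^{-k},\qquad 1\le j\le k,\label{b}\\
q_k\big(T(x_k)c_k\big)&>k+1+p_n(Tw_k),\label{c}
\end{align}
where $w_k=\sum_{1\le j<k}U_{0,j}x_j$. To do so, take $s\in\Sep(T)$ with $q_k(sc_k)>0$. Replacing $s$ by an integer multiple, we may assume that $q_k(sc_k)$ exceeds the right hand side of (\ref{c}). Take $v_i\to0$ with $Tv_i\to s$. For large $i$, the element $x_k=v_i$ satisfies all three conditions.

By (\ref{a}) and completeness, the series
\[
x=\sum_{l\ge1}U_{0,l}x_l,\qquad y_k=\sum_{l>k}U_{k+1,l}x_l
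\]
converge in $X$. For every $k$ we have $x=w_k+U_{0,k}x_k+U_{0,k+1}y_k$, and so
\[
Tx=Tw_k+T(x_k)c_k+K_k(x_k)+T(y_k)c_{k+1}+K_{k+1}(y_k).
\]
The seminorm $q_k$ vanishes on the fourth term. By (\ref{b}) and the continuity of $K_{k+1}$,
\[
p_n\big(K_k(x_k)\big)+p_n\big(K_{k+1}(y_k)\big)\le2^{-k}+\sum_{l>k}2^{-l}\le1.
\]
Now (\ref{c}) gives $p_n(Tx)\ge q_k(Tx)\ge k$. This holds for all $k$, while $x$ and $n$ are fixed, which is absurd.
\end{proof}

\begin{proposition}\label{Finite}
If $T:X\to B$ is intertwining, then $\Sep(T)$ has finite spectra.
\end{proposition}

\begin{proof}
Suppose that $b\in\Sep(T)$ and that $\sigma_n(b)$ is infinite. An infinite compact subset of $\C$ has infinite boundary, since the complement of a finite set in $\C$ is connected. So we can choose distinct non-zero boundary points $\lambda_1,\lambda_2,\ldots$ of $\sigma_n(b)$.

The element $a_k=\pi_n(\lambda_k-b)$ is not invertible, but it is a limit of invertible elements $u_i$ of $B_n$. It has no left inverse: if $va_k=1$, then $vu_i$ is invertible for large $i$, so $v$ and $a_k$ are invertible. Hence the left ideal $B_na_k$ contains no invertible element, and its distance from $1$ equals $1$. Define
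\[
q_k(x)=\operatorname{dist}\big(\pi_n(x),B_na_k\big),\qquad x\in B^{\#}.
\]
Then $q_k$ is a seminorm with $q_k\le p_n$ and $q_k(1)=1$, and it vanishes on $B^{\#}(\lambda_k-b)$. In particular $q_k(P(b))=|P(\lambda_k)|$ for every polynomial $P$.

Put $b_1=b$ and $b_{k+1}=b(\lambda_k-b)$. In the notation of Lemma \ref{Series},
\[
c_k=b^k\prod_{i<k}(\lambda_i-b).
\]
Thus $q_k$ vanishes on $Bc_{k+1}$. On the other hand, for every $k$,
\[
q_k(bc_k)=|\lambda_k|^{k+1}\prod_{i<k}|\lambda_i-\lambda_k|\ne0.
\]
Since $b\in\Sep(T)$, this contradicts Lemma \ref{Series}.
\end{proof}

\begin{theorem}\label{Main}
Let $B$ be a semisimple Fr\'echet algebra and let $T:X\to B$ be intertwining. Then $\Sep(T)=zB$ for a central idempotent $z\in B$, and $zB$ is topologically isomorphic to a countable product of full matrix algebras. If $X$ is an $F$-space, or if $X$ and $B$ are separable, then the map $x\mapsto(1-z)Tx$ is continuous.
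\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{Finite} and \ref{Structure}. Put $T_0=(1-z)T$, and suppose that $x_j\to0$ and $T_0x_j\to y$. Then $zy=0$. Also $x_j-L_zx_j\to0$ and
\[
T(x_j-L_zx_j)=T_0x_j-\big(T(L_zx_j)-zTx_j\big)\to y.
\]
Hence $y\in\Sep(T)=zB$, and so $y=0$. As $T_0$ is additive, its graph is closed.

If $X$ is an $F$-space, the graph is stable under multiplication by rational numbers, and therefore by real numbers. So $T_0$ is real-linear, and it is continuous by the closed graph theorem (\cite{Ru}, Theorem 2.15). If $X$ and $B$ are separable, we use instead that a homomorphism between Polish groups is continuous when its graph is closed (\cite{Ke}, Theorems 14.12 and 9.10).
\end{proof}

\begin{corollary}\label{Test}
Let $B$ be semisimple, let $X$ be an $F$-space and let $T:X\to B$ be intertwining. Suppose that $x\mapsto uTx$ is continuous for every central idempotent $u\in B$ such that $uB$ is a full matrix algebra. Then $T$ is continuous.
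\end{corollary}

\begin{proof}
If $z\ne0$ in Theorem \ref{Main}, then $\Sep(T)$ contains such an idempotent $u=z_\alpha\ne0$. Take $x_j\to0$ with $Tx_j\to u$. Then $uTx_j$ tends both to $u$ and to $0$. Hence $z=0$.
\end{proof}

\section{Applications to isomorphisms and derivations}\label{SectAppl}

The first application needs no semisimplicity.

\begin{theorem}\label{Radical}
If $\theta:A\to B$ is an algebra isomorphism between Fr\'echet algebras, then $\Sep(\theta)\subseteq\rad B$.
\end{theorem}

\begin{proof}
Otherwise, by Propositions \ref{Finite} and \ref{Structure} (i), $\Sep(\theta)$ contains a primitive idempotent $e$. Put $e'=\theta^{-1}(e)$ and take $a_j\to0$ with $\theta(a_j)\to e$. Replacing $a_j$ by $e'a_je'$, we may assume that $a_j\in e'Ae'$. By Lemma \ref{Corner},
\[
\theta(a_j)=\lambda_je+y_j,\qquad y_j\in eBe,\quad\sigma(y_j)=\{0\}.
\]
Lemma \ref{Elementary} (ii), applied in $B$ to $\theta(a_j)-e$, shows that $\lambda_j\to1$. But $a_j=\lambda_je'+\theta^{-1}(y_j)$, and $\theta^{-1}(y_j)\in e'Ae'$ also has spectrum $\{0\}$. The same lemma, applied in $A$, shows that $\lambda_j\to0$. This is a contradiction.
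\end{proof}

For semisimple algebras, the second topology need not even be locally convex.

\begin{theorem}\label{Unique}
Every algebra isomorphism $\theta$ from an $F$-algebra $A$ onto a semisimple Fr\'echet algebra $B$ is a homeomorphism. In particular, a semisimple Fr\'echet algebra has a unique topology as a Fr\'echet algebra.
\end{theorem}

\begin{proof}
Let $u$ be as in Corollary \ref{Test} and put $u'=\theta^{-1}(u)$. The map $a\mapsto u'a$ is continuous, and its range $u'A=\theta^{-1}(uB)$ is finite dimensional. The linear map $\theta$ is continuous on this range. Hence $a\mapsto u\theta(a)=\theta(u'a)$ is continuous. By Corollary \ref{Test}, $\theta$ is continuous, and by the open mapping theorem so is its inverse.
\end{proof}

\begin{corollary}
Let $B$ be a semisimple Fr\'echet algebra.
\begin{enumerate}
\item[(i).] An algebra homomorphism from an $F$-algebra onto $B$ is continuous if and only if its kernel is closed.
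\item[(ii).] Every algebra involution on $B$ is continuous.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{Unique} to the quotient by the kernel. For (ii), the seminorms $x\mapsto p_n(x^*)$ define a second Fr\'echet algebra topology on $B$, and this must be the given one.
\end{proof}

\begin{theorem}\label{Der}
Every derivation $\delta$ on a semisimple Fr\'echet algebra $B$ is continuous.
\end{theorem}

\begin{proof}
Let $u$ be as in Corollary \ref{Test}. We have $u\delta(x)=\delta(ux)-\delta(u)x$, and the linear map $\delta$ is continuous on the finite dimensional space $uB$. So $x\mapsto u\delta(x)$ is continuous, and Corollary \ref{Test} applies.
\end{proof}

\begin{corollary}
Let $B$ be a semisimple Fr\'echet algebra. Let $\delta_0,\delta_1,\ldots$ be linear maps on $B$ such that $\delta_0$ is the identity and $\delta_m(xy)=\sum_{k=0}^m\delta_k(x)\delta_{m-k}(y)$ for all $m$. Then every $\delta_m$ is continuous.
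\end{corollary}

\begin{proof}
Suppose that $\delta_0,\ldots,\delta_{m-1}$ are continuous. Then $\delta_m(bx)-b\delta_m(x)$ and $\delta_m(xb)-\delta_m(x)b$ are continuous in $x$ for each $b\in B$. So $\delta_m$ is intertwining. Taking $b=u$, we see as in the last proof that $u\delta_m$ is continuous.
\end{proof}

Linearity was used above only on finite dimensional ideals. Without it we obtain the following result.

\begin{theorem}\label{Additive}
Let $B$ be a semisimple Fr\'echet algebra. Let $T$ be either a ring homomorphism from an $F$-algebra onto $B$, or an additive map on $B$ with $T(xy)=T(x)y+xT(y)$. Then there is a central idempotent $z\in B$ such that $zB$ is a countable product of full matrix algebras and $(1-z)T$ is continuous. In the first case $(1-z)T$ is real-linear, and in the second case it is complex-linear.
\end{theorem}

\begin{proof}
Everything except complex linearity follows from Theorem \ref{Main}, since continuous additive maps are real-linear. In the second case, $\delta=(1-z)T$ again satisfies the Leibniz rule. Put $\gamma(x)=\delta(ix)-i\delta(x)$. Applying $\delta$ to $(ix)y=x(iy)$ gives $\gamma(x)y=x\gamma(y)$. Applying it to $(ix)(iy)=-xy$ gives $\gamma(x)y+x\gamma(y)=0$. Hence $\gamma(x)B=\{0\}$, and so $\gamma(x)\in\rad B=\{0\}$.
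\end{proof}

\begin{corollary}\label{NoFin}
Let $B$ be a semisimple Fr\'echet algebra without non-zero finite dimensional ideals.
\begin{enumerate}
\item[(i).] Every ring homomorphism from an $F$-algebra onto $B$ is continuous.
\item[(ii).] Every additive derivation of $B$ is complex-linear and continuous.
\item[(iii).] If $B$ is separable, then its topology is the only Polish topology for which $B$ is a topological ring.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis forces $z=0$ in Theorems \ref{Main} and \ref{Additive}, which gives (i) and (ii). For (iii), let $X$ be the ring $B$ with another Polish ring topology. As an abelian Polish group, $X$ has a complete invariant metric. The identity map $X\to B$ is intertwining, and so it is continuous by Theorem \ref{Main}. Its inverse is a homomorphism of Polish groups with closed graph, and is therefore continuous too.
\end{proof}

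\begin{remark}
Corollary \ref{NoFin} applies to operator-valued functions with infinite dimensional fibre, the situation studied for measurable functions in \cite{BPS}. Let $E$ be an infinite dimensional Banach space, and let $B$ be a Fr\'echet algebra of functions from a set $S$ into $\mathcal L(E)$, with pointwise operations. Suppose that, for each $s\in S$, the values $f(s)$, $f\in B$, include all finite rank operators. The evaluations are irreducible representations which separate the elements of $B$, so $B$ is semisimple. The values at a suitable point of any non-zero ideal include all finite rank operators, so no such ideal is finite dimensional. Continuity of the evaluations need not be assumed.
\end{remark}

\begin{remark}
We end with three comments on the hypotheses.
\begin{enumerate}
\item[(a).] Every countable product $B$ of full matrix algebras occurs as the exceptional summand in Theorem \ref{Additive}. Apply a discontinuous automorphism, or a non-zero additive derivation, of the field $\C$ to all matrix entries. The resulting map is discontinuous on every factor, so its separating ideal is the whole of $B$.
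\item[(b).] Semisimplicity cannot be omitted from Theorems \ref{Unique} and \ref{Der}. C.J. Read \cite{Re} found two different Fr\'echet algebra topologies on the algebra of formal power series in countably many variables. For one of them there is a derivation whose separating ideal is the whole algebra. So Theorem \ref{Radical} has no analogue for derivations.
\item[(c).] The algebra $B$ in Theorem \ref{Der} cannot be an arbitrary semisimple $F$-algebra, as the example $L_0[0,1]$ from \cite{BCS} shows. We do not know whether local convexity alone would suffice.
\end{enumerate}
\end{remark}

\end{document}
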